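\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\qr}{qr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\KT}{KT_u}
\newcommand{\Ka}{\overline{K}{}^{\mathrm{alg}}_1}
\newcommand{\beq}{\equiv^{\mathrm{bl}}}
\newcommand{\dbr}{\partial^{\mathrm{br}}}
\newcommand{\dqr}{\partial^{\mathrm{qr}}}
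\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Exact game-theoretic classification]{An Exact Game-Theoretic Classification Theorem for Unital $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much of the invariant of a classifiable $C^*$-algebra is visible at each infinite level of infinitary metric logic. For $\omega\leq\alpha<\omega_1$, two classifiable algebras agree on sentences of quantifier rank $\alpha$ if and only if their invariants agree on sentences of rank $\alpha$, where on the invariants a finite block of quantifiers is counted once. It follows that the two transfer functions obtained non-constructively by Pi, Szachniewicz and Tartarotti can be taken to be $\alpha\mapsto\omega\cdot\alpha$ and $\alpha\mapsto1+\alpha$. The second is optimal at every infinite ordinal. The first is optimal on a closed unbounded set of ordinals and at their successors.
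\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Elliott programme asks which simple nuclear $C^*$-algebras can be recovered from their $K$-theory and traces. In the unital case the answer is known. It is due to Kirchberg and Phillips for purely infinite algebras, and to Elliott, Gong, Lin, Niu, Tikuisis, White, Winter and many others for stably finite ones; see \cite{CGSTW} for the history. Call a $C^*$-algebra \emph{classifiable} if it is unital, simple, separable, nuclear and $\cZ$-stable, and satisfies the universal coefficient theorem (UCT). Let $\KT(A)$ consist of the groups $K_0(A)$ and $K_1(A)$, the class of the unit, the space $\Aff T(A)$ of continuous affine functions on the trace simplex, and the pairing $\rho_A\colon K_0(A)\to\Aff T(A)$.

\begin{theorem}[{\cite[Theorem A]{CGSTW}}]
Classifiable algebras $A$ and $B$ are isomorphic if and only if $\KT(A)\cong\KT(B)$.
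\end{theorem}

Infinitary logic resolves isomorphism into a transfinite scale. For metric structures $M$ and $N$, write $M\equiv_\alpha N$ if every $L_{\omega_1,\omega}$-sentence of quantifier rank at most $\alpha$ has the same value in both. Separable structures are isomorphic exactly when this holds for all $\alpha<\omega_1$ \cite{BDNT}. One can therefore ask for a classification theorem at each level of the scale. The first result of this kind is due to De Bondt, Vaccaro, Veli\v{c}kovi\'c and Vignati.

\begin{theorem}[{\cite[Theorem A]{DVVV}}]\label{thm:AF}
If $A$ and $B$ are unital AF-algebras whose pointed ordered $K_0$-groups are $\equiv_{\omega\cdot\alpha}$-equivalent, then $A\equiv_\alpha B$.
\end{theorem}

They also proved a partial converse, which recovers the ordered $K_0$-group up to $\equiv_\alpha$ from the stabilization $A\otimes\mathcal K$ up to $\equiv_{\omega+2\cdot\alpha+2}$ \cite[Theorem C]{DVVV}. Pi, Szachniewicz and Tartarotti then treated all classifiable algebras.

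\begin{theorem}[{\cite[Theorem A]{PST}}]\label{thm:PST}
For some functions $\theta,\theta'\colon\omega_1\to\omega_1$, all classifiable $A,B$ and all $\alpha<\omega_1$ satisfy
\begin{align*}
\KT(A)\equiv_{\theta(\alpha)}\KT(B)&\implies A\equiv_\alpha B,\\
A\equiv_{\theta'(\alpha)}B&\implies\KT(A)\equiv_\alpha\KT(B).
\end{align*}
\end{theorem}

Their proof rests on the fact that the set of countable well-orders is not analytic, and it gives no bound on any value of $\theta$ or $\theta'$. We are not aware of a bound in the literature, even for Kirchberg algebras.

We replace these two implications by an equivalence. The \emph{block rank} of a formula is defined like its quantifier rank, except that a quantifier over a finite tuple of variables costs one step. Write $M\beq_\alpha N$ if $M$ and $N$ agree on all sentences of block rank at most $\alpha$. In terms of Ehrenfeucht--Fra\"iss\'e games, the players now choose finite tuples rather than single elements. For all structures,
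\begin{equation}\label{eq:ranks}
M\equiv_{\omega\cdot\alpha}N\implies M\beq_\alpha N\implies M\equiv_\alpha N.
\end{equation}

\begin{main}\label{main:A}
Let $A$ and $B$ be classifiable $C^*$-algebras and let $\alpha<\omega_1$.
\begin{enumerate}
\item[(i)] If $\KT(A)\beq_\alpha\KT(B)$, then $A\beq_\alpha B$.
\item[(ii)] If $A\equiv_{1+\alpha}B$, then $\KT(A)\beq_\alpha\KT(B)$.
\end{enumerate}
In particular, for every infinite $\alpha<\omega_1$,
\[
A\equiv_\alpha B\iff\KT(A)\beq_\alpha\KT(B).
\]
\end{main}

Part (ii) holds for all unital separable $\cZ$-stable $C^*$-algebras. Combining Theorem~\ref{main:A} with \eqref{eq:ranks} shows that the bound of Theorem~\ref{thm:AF} is valid throughout the classifiable class, and that the converse costs nothing at infinite levels.

\begin{maincor}\label{main:B}
Theorem~\ref{thm:PST} holds with
\[
\theta(\alpha)=\omega\cdot\alpha\qquad\text{and}\qquad\theta'(\alpha)=1+\alpha.
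\]
If $\alpha=\omega^\omega\cdot\xi$ with $1\leq\xi<\omega_1$, then classifiable algebras satisfy $A\equiv_\alpha B$ if and only if $\KT(A)\equiv_\alpha\KT(B)$.
\end{maincor}

We complement this with lower bounds.

\begin{main}\label{main:C}
Suppose that $\theta$ and $\theta'$ satisfy the implications of Theorem~\ref{thm:PST} for all unital UCT Kirchberg algebras. Then $\theta'(\alpha)\geq\alpha$ for every $\alpha$. Moreover, $\theta(\alpha)\geq\alpha$ for every limit $\alpha$, and $\theta(\alpha)\geq\alpha+\omega$ for every successor $\alpha\geq2$.
\end{main}

Thus the function $\theta'$ of Corollary~\ref{main:B} is optimal at every infinite ordinal, and $\theta$ is optimal at $\omega^\omega\cdot\xi$ and $\omega^\omega\cdot\xi+1$ for $\xi\geq1$. Also, at no infinite successor ordinal can $\beq_\alpha$ be replaced by $\equiv_\alpha$ in the equivalence of Theorem~\ref{main:A}. We do not know whether $\omega\cdot\alpha$ is optimal at the remaining ordinals.

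\subsection{Methods}
We use no descriptive set theory. We follow instead the idea of \cite{DVVV}, which is to turn an intertwining argument into a strategy. There the players work with finite-dimensional subalgebras, whose embeddings are classified by a finite amount of discrete data. In general there are three obstacles: $\KT$ does not classify embeddings, there is no evident substitute for the finite-dimensional subalgebras, and tracial data can be matched only approximately. The proof proceeds as follows.
\begin{enumerate}
\item Section~\ref{sec:logic} introduces back-and-forth systems in which each move may perturb the earlier ones. These control all formulas of a given block rank, whatever their moduli of continuity.
\item In Section~\ref{ss:lifts} we split the total invariant of \cite{CGSTW}. This lets us lift $\KT$-morphisms to embeddings functorially, up to approximate unitary equivalence.
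\item In Section~\ref{ss:basic} we approximate each classifiable algebra by \emph{basic} ones. These have finitely generated $K$-theory, finitely many extremal traces, and a pairing that is injective after tensoring with $\R$. The last condition makes morphisms out of their invariants stable under perturbation. Part (i) follows in Section~\ref{ss:forward}.
\item For part (ii), one element of a classifiable algebra encodes an arbitrary finite tuple, because these algebras are singly generated \cite{TW}. This is carried out in Section~\ref{ss:backward}.
\end{enumerate}
Theorem~\ref{main:C} is proved in Section~\ref{ss:lower}, using abelian $p$-groups as in the work of Barwise and Eklof \cite{BE}.

\section{Block quantifiers and infinitary metric logic}\label{sec:logic}

We first fix the syntax. We then show how agreement on formulas provides moves in a game, and conversely how a suitable supply of moves forces agreement on formulas.

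\subsection{Formulas and their ranks}
We use the logic of \cite[Section 2.2]{BDNT} in many-sorted form, as in \cite{PST}. Each formula $\varphi$ has a bound and a modulus of continuity $\Delta_\varphi$, which is computed by the following rules.
\begin{itemize}
\item The metric has modulus $\delta_1+\delta_2$. The moduli of terms and atomic formulas are obtained by composition.
\item For a continuous connective $u$, the formula $u(\varphi_1,\dots,\varphi_k)$ has modulus $\Delta_u(\Delta_{\varphi_1},\dots,\Delta_{\varphi_k})$.
\item Quantifying over a variable sets its argument in the modulus to $0$.
\item Countably many formulas with a common bound and a common modulus $\Delta$ have a supremum and an infimum, both with modulus $\Delta$.
\end{itemize}
A modulus may always be enlarged. We abbreviate $\Delta_\varphi(\eps,\dots,\eps)$ to $\Delta_\varphi(\eps)$. Tuples are finite and carry the maximum metric $d$.

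We allow quantifiers $\inf_x$ and $\sup_x$ over non-empty tuples $x$ of variables. The quantifier rank $\qr$ and the block rank $\br$ vanish on atomic formulas. They pass through finite and countable connectives by taking suprema, and
\[
\qr({\inf}_x\varphi)=\qr(\varphi)+|x|,\qquad\br({\inf}_x\varphi)=\br(\varphi)+1,
\]
and likewise for $\sup_x$. By induction, $\br(\varphi)\leq\qr(\varphi)\leq\omega\cdot\br(\varphi)$. This proves \eqref{eq:ranks}.

The language of unital $C^*$-algebras has sorts for the balls of integer radius, symbols for the $*$-algebra operations over $\mathbb Q(i)$ and for the inclusions of balls, and constants $0$ and $1$.

The language of invariants is that of \cite[Section 3.2]{PST}. It has discrete sorts for the groups $K_0$ and $K_1$, with a constant for $[1]$. It has sorts for the balls of $\Aff T$, with inclusions, addition, rational scalars, constants $0$ and $1$, and the distance to the positive cone. Finally, it has the truncated pairings
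\[
\rho_N(g)=N\rho(g)/\max(N,\|\rho(g)\|).
\]
All symbols in both languages have Lipschitz moduli. On $\Aff T$, addition has modulus $\delta_1+\delta_2$, multiplication by $q$ has modulus $|q|\delta$, and the inclusions and the distance to the cone have modulus $\delta$. We give the group operations the modulus $\max(\delta_1,\delta_2)$, so that classical infinitary formulas about the groups are formulas in our sense.

\subsection{Distances between tuples}
Call a formula \emph{normalized} if it has bound $[0,1]$ and modulus $\max_i\delta_i$. For tuples $x$ in $M$ and $y$ in $N$ of the same sorts, put
\[
\dbr_\beta(x,y)=\sup\{|\varphi^M(x)-\varphi^N(y)|:\varphi\text{ normalized},\ \br(\varphi)\leq\beta\}.
\]
Define $\dqr_\beta$ in the same way using $\qr$. These are variants of the pseudo-distances of \cite{BDNT}. They increase with $\beta$, are $1$-Lipschitz in each argument, and do not increase on passing to subtuples. In our two languages, each atomic formula $\varphi$ can be rescaled to a normalized one. Hence $|\varphi^M(x)-\varphi^N(y)|$ is at most a constant, depending only on $\varphi$, times either distance.

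\begin{lemma}\label{lem:chi}
Let $N$ be separable and let $x$ be a tuple in $M$. There is a normalized formula $\chi$ with $\br(\chi)\leq\beta$ such that $\chi^M(x)=0$ and $\chi^N(y)=\dbr_\beta(x,y)$ for all $y$. The same holds with $\qr$ in place of $\br$.
\end{lemma}
\begin{proof}
Choose countably many normalized formulas $\varphi_i$ of rank at most $\beta$ which suffice to compute the supremum at each $y$ in a countable dense set. Let $\chi=\sup_i|\varphi_i-\varphi_i^M(x)|$. The two sides of the required equality are continuous in $y$ and agree on a dense set.
\end{proof}

\begin{lemma}\label{lem:move}
Let $N$ be separable, $\gamma<\beta$, and $\dbr_\beta(x,y)<\eps<1$. For every tuple $x'$ in $M$ there are tuples $y_n,y_n'$ in $N$ with
\[
\sup_nd(y_n,y)<\eps\qquad\text{and}\qquad\dbr_\gamma(xx',y_ny_n')\to0.
\]
\end{lemma}
\begin{proof}
Fix $\eps'$ with $\dbr_\beta(x,y)<\eps'<\eps$. Let $\chi$ be given by Lemma~\ref{lem:chi} for $xx'$ and $\gamma$. The formula
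\[
\psi_n(u)=\min\Big(1,\ \inf_{vv'}\big(d(u,v)+n\chi(v,v')\big)\Big)
\]
is normalized and has block rank at most $\gamma+1$. Since $\psi_n^M(x)=0$, we have $\psi_n^N(y)<\eps'$. Let $y_ny_n'$ witness this inequality.
\end{proof}

\subsection{Approximate back-and-forth systems}

\begin{definition}\label{def:system}
An \emph{$\alpha$-system} between $M$ and $N$ is a family of sets $R_\beta(\eps)$, for $\beta\leq\alpha$ and $0<\eps<1$, with the properties below. Each $R_\beta(\eps)$ consists of pairs $(x,y)$ of tuples of the same sorts from $M$ and $N$.
\begin{enumerate}
\item[(S0)] The pair of empty tuples lies in some $R_\alpha(\eps)$.
\item[(S1)] If $(x,y)\in R_\beta(\eps)$, then $|\varphi^M(x)-\varphi^N(y)|\leq\Delta_\varphi(\eps)$ for all atomic $\varphi$.
\item[(S2)] Let $(x,y)\in R_\beta(\eps)$, $\gamma<\beta$ and $0<\eta<1$. For each tuple $x'$ in $M$ there is $(x_1x_1',y_1y')\in R_\gamma(\eta)$ with $d(x_1x_1',xx')<\eta$ and $d(y_1,y)<\eps$. The same holds with the roles of $M$ and $N$ exchanged.
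\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:system}
If there is an $\alpha$-system between $M$ and $N$, then $M\beq_\alpha N$.
\end{proposition}
\begin{proof}
We show by induction on $\varphi$ that the inequality in (S1) holds whenever $\br(\varphi)\leq\beta\leq\alpha$ and $(x,y)\in R_\beta(\eps)$. The rules for moduli make the steps for finite and countable connectives immediate.

Let $\varphi(u)=\inf_v\psi(u,v)$ and put $\gamma=\br(\psi)<\beta$. Given $x'$ and $\eta$, apply (S2). Then
\begin{align*}
\varphi^N(y)&\leq\psi^N(y_1,y')+\Delta_\varphi(\eps)\\
&\leq\psi^M(x_1,x_1')+\Delta_\psi(\eta)+\Delta_\varphi(\eps)\\
&\leq\psi^M(x,x')+2\Delta_\psi(\eta)+\Delta_\varphi(\eps).
\end{align*}
Let $\eta\to0$ and take the infimum over $x'$. This gives $\varphi^N(y)\leq\varphi^M(x)+\Delta_\varphi(\eps)$. The opposite inequality is symmetric, and $\sup_v$ is treated in the same way. Sentences have modulus $0$, so (S0) finishes the proof.
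\end{proof}

\section{Application to classifiable $C^*$-algebras}

We now build $\alpha$-systems between algebras from information about their invariants, and conversely. All $*$-homomorphisms are unital, and $\approx_u$ denotes approximate unitary equivalence. A morphism of invariants consists of two group homomorphisms and a positive unital linear map on $\Aff T$, preserving $[1]$ and the pairing. We use one letter for all three components. If $T(A)=\emptyset$, then $\Aff T(A)=0$.

\subsection{The total invariant and the classification of embeddings}
We list the results that we need. Classifiability passes to unital inductive limits of sequences (see \cite{RS,ToW} for the UCT and $\cZ$-stability), and $\KT$ is continuous for such limits. The range of the invariant is known by \cite{Ell,ER}; see also \cite{CGSTW}.

\begin{fact}\label{fact:range}
Let $H_0$ and $H_1$ be countable abelian groups, let $u\in H_0$, and let $S$ be a metrizable Choquet simplex, possibly empty. Let $\rho\colon H_0\to\Aff S$ be a homomorphism with $\rho(u)=1$. Then these data form the invariant of a classifiable algebra.
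\end{fact}

The \emph{total invariant} of $A$ \cite[Sections 2 and 3]{CGSTW} consists of $\KT(A)$, the groups $K_i(A;\Z/n)$ for $n\geq2$, the Hausdorffized algebraic $K_1$-group $\Ka(A)$, and the following natural maps.

First, there are exact sequences
\[
K_i(A)\xrightarrow{\,n\,}K_i(A)\xrightarrow{\mu^{(n)}}K_i(A;\Z/n)\xrightarrow{\nu^{(n)}}K_{1-i}(A)\xrightarrow{\,n\,}K_{1-i}(A).
\]
There are coefficient maps $\kappa\colon K_i(A;\Z/n)\to K_i(A;\Z/nm)$, and maps $\kappa'$ in the opposite direction, with
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa\mu^{(n)}&=m\mu^{(nm)},&\qquad\nu^{(nm)}\kappa&=\nu^{(n)},\\
\kappa'\mu^{(nm)}&=\mu^{(n)},&\nu^{(n)}\kappa'&=m\nu^{(nm)}.
\end{aligned}
\end{equation}
Second, there is an exact sequence
\[
0\to\overline{\rho_A(K_0(A))}\to\Aff T(A)\xrightarrow{\Th}\Ka(A)\xrightarrow{\ \mathsf a\ }K_1(A)\to0.
\]
Third, there are maps $\zeta^{(n)}\colon K_0(A;\Z/n)\to\Ka(A)$ with
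\begin{equation}\label{eq:zeta}
\zeta^{(n)}\mu^{(n)}=\Th\circ\tfrac1n\rho_A,\qquad\mathsf a\,\zeta^{(n)}=\nu^{(n)}.
\end{equation}
A morphism of total invariants is a $\KT$-morphism together with homomorphisms on the additional groups, commuting with all of these maps.

\begin{fact}[{\cite[Theorem B and Corollary C]{CGSTW}}]\label{fact:embeddings}
Let $A$ and $B$ be classifiable. The total invariant gives a bijection between the $\approx_u$-classes of $*$-homomorphisms $A\to B$ and the morphisms of total invariants. Every morphism $\KT(A)\to\KT(B)$ is induced by a $*$-homomorphism.
\end{fact}

Since $A$ is simple, these $*$-homomorphisms are isometric, and the faithfulness condition on traces in \cite{CGSTW} is automatic.

\subsection{Standard lifts}\label{ss:lifts}
The extension of $\KT$-morphisms to the total invariant in \cite{CGSTW} uses unnatural splittings, which for $K$-theory with coefficients go back to B\"odigheimer \cite{Bo}. We need the extension to be functorial, so we give the construction. Write $G[n]$ for the kernel of multiplication by $n$ on a group $G$.

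\begin{definition}
A \emph{splitting} for $A$ consists of homomorphisms
\[
s^{(n)}\colon K_{1-i}(A)[n]\to K_i(A;\Z/n),\qquad s\colon K_1(A)\to\Ka(A),
\]
which are right inverses of $\nu^{(n)}$ and $\mathsf a$ and satisfy, wherever defined,
\begin{equation}\label{eq:split}
\kappa s^{(n)}(y)=s^{(nm)}(y),\quad\kappa's^{(nm)}(y)=s^{(n)}(my),\quad\zeta^{(n)}s^{(n)}(y)=s(y).
\end{equation}
\end{definition}

\begin{lemma}
Every classifiable algebra $A$ has a splitting.
\end{lemma}
\begin{proof}
By the UCT, $A$ is $KK$-equivalent to a direct sum $C_0\oplus C_1$ with $K_1(C_0)=K_0(C_1)=0$ \cite[Section 7]{RS}. This decomposes each $K_i(A;\Z/n)$ compatibly with $\mu,\nu,\kappa,\kappa'$. The map $\nu^{(n)}$ sends the summand $K_i(C_{1-i};\Z/n)$ isomorphically onto $K_{1-i}(A)[n]$. Let $s^{(n)}$ be the inverse of this isomorphism. The first two identities in \eqref{eq:split} follow from \eqref{eq:kappa}.

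Next we check that the natural map $\xi_A=\zeta^{(nm)}\kappa-\zeta^{(n)}$ is zero. By \eqref{eq:kappa} and \eqref{eq:zeta}, it vanishes on the range of $\mu^{(n)}$ and takes values in $\ker\mathsf a$. Let $A'$ be classifiable with $K_1(A')=0$ and with the same $K_0$, unit, traces and pairing as $A$. Let $\Phi\colon A\to A'$ induce the identity on $K_0$ and on $\Aff T$. For $A'$ the map $\mu^{(n)}$ onto $K_0(A';\Z/n)$ is surjective, so $\xi_{A'}=0$. As $\Ka(\Phi)$ is injective on $\ker\mathsf a$, naturality gives $\xi_A=0$.

Consequently the maps $\zeta^{(n)}s^{(n)}$ combine to a homomorphism $s_0$ on the torsion subgroup of $K_1(A)$, with $\mathsf a s_0=\id$. The group $\ker\mathsf a$ is divisible. Hence $\mathsf a$ has a right inverse $s_1$, and $s_0-s_1$ extends to a homomorphism $s_2\colon K_1(A)\to\ker\mathsf a$. Put $s=s_1+s_2$.
\end{proof}

From now on each classifiable algebra comes with a chosen splitting. Given $f\colon\KT(A)\to\KT(B)$, define maps on $K_i(A;\Z/n)$ and $\Ka(A)$ by
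\begin{equation}\label{eq:extend}
\begin{aligned}
\mu^{(n)}(x)+s^{(n)}(y)&\mapsto\mu^{(n)}(fx)+s^{(n)}(fy),\\
\Th(x)+s(y)&\mapsto\Th(fx)+s(fy).
\end{aligned}
\end{equation}
They are well defined by the exact sequences above. Checking on each summand with \eqref{eq:kappa}--\eqref{eq:split} shows that they extend $f$ to a morphism $\underline f$ of total invariants. Clearly $\underline{gf}=\underline g\,\underline f$. We call a $*$-homomorphism that induces $\underline f$ a \emph{standard lift} of $f$.

\begin{proposition}\label{prop:lifts}
The following hold for classifiable algebras.
\begin{enumerate}
\item[(a)] The standard lifts of a $\KT$-morphism form exactly one $\approx_u$-class. A composite of standard lifts is a standard lift of the composite.
\item[(b)] Let $\Lambda,\Lambda'\colon C\to D$ be standard lifts of morphisms that agree on $K$-theory. Let $\iota\colon D\to E$ be a $*$-homomorphism such that $\iota\Lambda$ and $\iota\Lambda'$ agree on $\Aff T(C)$. Then $\iota\Lambda\approx_u\iota\Lambda'$.
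\item[(c)] If $\Psi\colon E\to A$ induces an isomorphism on $\KT$, then $\Psi$ is approximately unitarily equivalent to an isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) follows from Fact~\ref{fact:embeddings}. For (b), by \eqref{eq:extend} the maps $\Lambda$ and $\Lambda'$ agree on each $K_i(C;\Z/n)$ and on $s(K_1(C))$. By naturality, $\iota\Lambda$ and $\iota\Lambda'$ also agree on the range of $\Th$. So they have the same total invariant.

For (c), the five lemma shows that $\Psi$ induces an isomorphism of total invariants. Lift its inverse by Fact~\ref{fact:embeddings}. Both composites are approximately inner, and Elliott's intertwining argument \cite[Corollary 2.3.4]{Ro} applies.
\end{proof}

\subsection{Basic algebras}\label{ss:basic}
In this subsection, either all algebras have traces or none of them has. In the second case, every clause about traces is to be omitted.

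\begin{definition}
A classifiable algebra $D$ is \emph{basic} if $K_0(D)$ and $K_1(D)$ are finitely generated and, when $D$ has traces, $T(D)$ is finite-dimensional and $\rho_D$ induces an injection $K_0(D)\otimes\R\to\Aff T(D)$.

For such $D$, identify $\Aff T(D)$ with $\R^k$, with its standard basis $e_1,\dots,e_k$, and fix finite generating sets of $K_0(D)$ and $K_1(D)$. A morphism $f\colon\KT(D)\to\KT(A)$ is \emph{strict} if each $f(e_i)$ is a strictly positive function. Its \emph{code} $\bar f$ is the tuple of images of the chosen generators and of $e_1,\dots,e_k$.
\end{definition}

The elements $f(e_i)$ lie in the unit ball. For $\tau\in T(A)$ we write $f^*\tau$ for the functional $x\mapsto f(x)(\tau)$ on $\Aff T(D)$.

\begin{lemma}\label{lem:simplex}
Let $S$ be a non-empty metrizable Choquet simplex, $V$ a finite-dimensional real affine space, and $U\subseteq V$ open and convex. Every continuous affine map $t\colon S\to U$ can be written as $t=\sum_{l=1}^rw_lv_l$, where the points $v_l\in U$ affinely span $V$, and the functions $w_l\in\Aff S$ are strictly positive with sum $1$.
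\end{lemma}
\begin{proof}
Place the origin of $V$ in the interior of a full-dimensional simplex $\Sigma\subseteq U$. For small $\eta>0$, the map $t/(1-\eta)$ has range in $U$.

By a theorem of Lazar and Lindenstrauss \cite{LL}, $S$ is an inverse limit of finite-dimensional simplices along affine surjections. So $t/(1-\eta)$ is a uniform limit of maps $t'=\sum w_l'v_l$ with $v_l\in U$, $w_l'\geq0$ and $\sum w_l'=1$. After a small perturbation, the $w_l'$ are strictly positive. If the approximation is good enough, then $t''=(t-(1-\eta)t')/\eta$ has range in the interior of $\Sigma$. Expand $t''$ in barycentric coordinates and use $t=(1-\eta)t'+\eta t''$.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $D$ be basic, $A$ classifiable, and $f\colon\KT(D)\to\KT(A)$ strict. Let $X$ be a finite set of elements of $K_0(A)$, $K_1(A)$ and $\Aff T(A)$, and let $\eps>0$. Then there are a basic $D'$ and a factorization
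\[
\KT(D)\xrightarrow{\ j\ }\KT(D')\xrightarrow{\ f'\ }\KT(A)
\]
of $f$ with the following properties. The morphism $f'$ is strict, is injective on $K$-theory, and has $X$ in its range. Moreover, $\|j(x)\|\leq\|f(x)\|+\eps\|x\|$ for all $x\in\Aff T(D)$.
\end{lemma}
\begin{proof}
Let $H_i\leq K_i(A)$ be generated by $f(K_i(D))$ and $X\cap K_i(A)$. These will be the $K$-groups of $D'$. On $K$-theory, $j$ will be $f$ and $f'$ will be the inclusion. In the traceless case Fact~\ref{fact:range} now finishes the proof.

Otherwise, let $x_1,\dots,x_m$ list $X\cap\Aff T(A)$. Let $V$ be the affine space of triples
\[
(\sigma,h,c)\in(\Aff T(D))^*\times\Hom(H_0,\R)\times\R^m
\]
with $\sigma(1)=1$ and $\sigma\rho_D=hf$ on $K_0(D)$. Define $t\colon T(A)\to V$ by
\[
t(\tau)=\big(f^*\tau,\ \rho_A(\cdot)(\tau),\ (x_1(\tau),\dots,x_m(\tau))\big).
\]
Let $U$ consist of the points of $V$ whose first coordinate is strictly positive on each $e_i$ and is at distance less than $\eps$ from $f^*(T(A))$ in the dual norm. This set is open and convex, and it contains the range of $t$ because $f$ is strict. Write $t=\sum_{l=1}^rw_lv_l$ as in Lemma~\ref{lem:simplex}, with $v_l=(\sigma_l,h_l,c_l)$.

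By Fact~\ref{fact:range} there is a classifiable $D'$ with $K_i(D')=H_i$, unit class $[1_A]$, $\Aff T(D')=\R^r$ and pairing $g\mapsto(h_l(g))_l$. On the affine functions put
\[
j(x)=(\sigma_l(x))_l,\qquad f'(y)=\sum_ly_lw_l.
\]
The definition of $V$ makes $j$ a morphism. The three coordinates of the identity $t=\sum w_lv_l$ say, respectively, that $f'j=f$, that $f'$ respects the pairing, and that each $x_p$ lies in the range of $f'$. Strictness of $f'$ is clear, and the norm estimate follows from the choice of $U$.

It remains to see that $D'$ is basic. Since $\rho_D$ is injective on $K_0(D)\otimes\R$, every $h\in\Hom(H_0,\R)$ with $h([1_A])=1$ is the second coordinate of a point of $V$. Such $h$ span $\Hom(H_0,\R)$ linearly. As the $v_l$ affinely span $V$, the $h_l$ also span $\Hom(H_0,\R)$. So the pairing of $D'$ is injective on $H_0\otimes\R$.
\end{proof}

The next lemma plays the role of local finite-dimensionality for AF-algebras.

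\begin{lemma}\label{lem:dense}
Let $D$ be basic and let $\Phi\colon D\to A$ be a standard lift of a strict morphism $f$. Let $a$ be a tuple in $D$, $x'$ a tuple in $A$, and $\eta>0$. Then there are a basic $D'$, a factorization $f=f'j$ through $\KT(D')$ with $f'$ strict, standard lifts $J$ of $j$ and $\Phi'$ of $f'$, and a tuple $a'$ in $D'$ of the same sorts as $x'$, such that
\[
d(\Phi'J(a),\Phi(a))<\eta\qquad\text{and}\qquad d(\Phi'(a'),x')<\eta.
\]
\end{lemma}
\begin{proof}
Start with $D_0=D$ and $f_0=f$, and iterate Lemma~\ref{lem:enlarge}. Let the tolerances tend to $0$, and let the finite sets exhaust $K_*(A)$ and a countable dense subset of $\Aff T(A)$. We obtain basic algebras $D_n$, morphisms $j_n\colon\KT(D_n)\to\KT(D_{n+1})$, and strict morphisms $f_n$ with $f_{n+1}j_n=f_n$. Choose standard lifts $J_n$ of $j_n$. The limit $E=\varinjlim(D_n,J_n)$ is classifiable. Let $\iota_n\colon D_n\to E$ be the canonical maps.

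By Proposition~\ref{prop:lifts}(a), we can choose standard lifts $\Phi_n$ of $f_n$ recursively so that $\Phi_{n+1}J_n$ is within $2^{-n}$ of $\Phi_n$ on any prescribed finite subset of $D_n$. Choose these finite sets so that their images in $E$ increase and contain a dense subset of each $\iota_n(D_n)$ in their union. Then the $\Phi_n$ converge to a $*$-homomorphism $\Psi\colon E\to A$. Each $\Psi\iota_n$ is a pointwise limit of standard lifts of $f_n$, so it is a standard lift of $f_n$.

The map $\KT(\Psi)$ is bijective on $K$-theory by construction. On $\Aff T$ it is unital and has dense range, and the norm estimate in Lemma~\ref{lem:enlarge} makes it isometric. Hence it is an isomorphism. By Proposition~\ref{prop:lifts}(c), we may replace $\Psi$ by an approximately unitarily equivalent isomorphism. Since $\Psi\iota_0\approx_u\Phi$, after a further unitary conjugation we have $d(\Psi\iota_0(a),\Phi(a))<\eta$.

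For large $n$, the tuple $x'$ is within $\eta$ of $\Psi\iota_n(a')$ for some $a'$ in $D_n$ of the same sorts. Take $D'=D_n$, $f'=f_n$, $j=j_{n-1}\cdots j_0$, $J=J_{n-1}\cdots J_0$ and $\Phi'=\Psi\iota_n$.
\end{proof}

We also need standard lifts to depend continuously on codes, uniformly in the codomain. Approximate uniqueness theorems of this type are familiar in classification; see for instance \cite{GLN}. We deduce the form we need from Fact~\ref{fact:embeddings}.

\begin{lemma}\label{lem:continuity}
Let $D$ be basic, $a$ a tuple in $D$, and $\eps>0$. There is a number $\delta(D,a,\eps)\in(0,1)$ with the following property. Let $B$ be classifiable, and let $g,g'\colon\KT(D)\to\KT(B)$ be strict with $d(\bar g,\bar g')<\delta(D,a,\eps)$. If $\Psi$ and $\Psi'$ are standard lifts of $g$ and $g'$, then $d(u\Psi'(a)u^*,\Psi(a))<\eps$ for some unitary $u\in B$.
\end{lemma}
\begin{proof}
If $d(\bar g,\bar g')<1$, then $g$ and $g'$ agree on $K$-theory. This settles the traceless case.

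Otherwise, let $V$ be the affine space of pairs $(\sigma,\sigma')$ of unital functionals on $\Aff T(D)=\R^k$ with $\sigma\rho_D=\sigma'\rho_D$. The set
\[
P_m=\{(\sigma,\sigma')\in V:\sigma,\sigma'\geq0,\ \|\sigma-\sigma'\|\leq1/m\}
\]
is a non-empty polytope, because the dual norm is the $\ell^1$-norm. Choose a finite-dimensional simplex $S_m$ and an affine surjection $\pi_m\colon S_m\to P_m$. By lifting vertices, choose affine maps $r_m\colon S_{m+1}\to S_m$ with $\pi_mr_m=\pi_{m+1}$.

Let $E_m$ be classifiable with the $K$-theory and unit class of $D$, with $T(E_m)=S_m$, and with the pairing pulled back from $D$ along either coordinate of $\pi_m$. Together with the identity on $K$-theory, the two coordinates of $\pi_m$ define morphisms $i_m,i_m'\colon\KT(D)\to\KT(E_m)$. Likewise $r_m$ defines a morphism $\KT(E_m)\to\KT(E_{m+1})$, which carries $i_m$ to $i_{m+1}$ and $i_m'$ to $i_{m+1}'$. Let $\Gamma_m$ be a standard lift of it. Let $\Lambda_1,\Lambda_1'$ be standard lifts of $i_1,i_1'$, and put $\Lambda_{m+1}=\Gamma_m\Lambda_m$ and $\Lambda_{m+1}'=\Gamma_m\Lambda_m'$.

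On $\Aff T(D)$ we have $\|i_m-i_m'\|\leq1/m$. So the two resulting maps from $D$ to $\varinjlim(E_m,\Gamma_m)$ agree on $\Aff T(D)$. By Proposition~\ref{prop:lifts}(b), they are approximately unitarily equivalent. Hence there are $m$ and a unitary $v\in E_m$ with
\[
d(v\Lambda_m'(a)v^*,\Lambda_m(a))<\eps.
\]
Put $\delta(D,a,\eps)=1/(2km)$.

Now let $g,g'$ be as in the statement, so that $\|g-g'\|<1/m$ on $\Aff T(D)$. The map $t(\tau)=(g^*\tau,g'^*\tau)$ sends $T(B)$ into the open convex subset of $V$ on which $\sigma$ and $\sigma'$ are strictly positive and $\|\sigma-\sigma'\|<1/m$. By Lemma~\ref{lem:simplex}, $t=\sum w_lv_l$ with $v_l\in P_m$. Lifting each $v_l$ to $S_m$ lifts $t$ to a continuous affine map $T(B)\to S_m$. Together with the $K$-theory part of $g$, this defines a morphism $\ell\colon\KT(E_m)\to\KT(B)$ with $\ell i_m=g$ and $\ell i_m'=g'$.

Let $L$ be a standard lift of $\ell$. Then $L\Lambda_m\approx_u\Psi$ and $L\Lambda_m'\approx_u\Psi'$. The unitary $L(v)$ conjugates $L\Lambda_m'(a)$ to within $\eps$ of $L\Lambda_m(a)$, and the conclusion follows.
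\end{proof}

Finally, the answers supplied by Lemma~\ref{lem:move} can be corrected to codes of morphisms.

\begin{lemma}\label{lem:answer}
Let $D,D'$ be basic and $A,B$ classifiable. Let $f$ and $g$ be strict morphisms from $\KT(D)$ to $\KT(A)$ and $\KT(B)$, respectively. Let $f=f'j$ be a factorization through $\KT(D')$ with $f'$ strict. Suppose that $\gamma<\beta$ and $\dbr_\beta(\bar f,\bar g)<\eps<1$. Then for each $\eta>0$ there is a strict $g'\colon\KT(D')\to\KT(B)$ such that $g'j$ is strict,
\[
\dbr_\gamma(\bar f',\bar g')<\eta\qquad\text{and}\qquad d(\overline{g'j},\bar g)<\eps.
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:move} gives tuples $y_n,y_n'$ in $\KT(B)$ with $\sup_nd(y_n,\bar g)<\eps$ and $\dbr_\gamma(\bar f\bar f',y_ny_n')\to0$. Thus the value of each atomic formula at $y_ny_n'$ converges to its value at $\bar f\bar f'$. The same is then true of the norm of any fixed real linear combination of terms in $\Aff T$, by rational approximation of the coefficients.

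The groups $K_i(D')$ are finitely presented. So for large $n$ the discrete coordinates of $y_n'$ define homomorphisms $g_n\colon K_i(D')\to K_i(B)$ preserving $[1]$. For large $n$, the composite $g_nj$ sends the generators of $K_i(D)$ to the corresponding coordinates of $y_n$. In the traceless case we are done.

Otherwise, the remaining coordinates of $y_n'$ define a linear map $h_n\colon\Aff T(D')\to\Aff T(B)$. Let $p$ be a generator of $K_0(D')$, and fix $N>\|\rho_A(f'p)\|$. For large $n$ we have $\|\rho_N(g_np)\|<N$, so that $\rho_N(g_np)=\rho_B(g_np)$. Since $f'$ respects the pairing, it follows that
\begin{equation}\label{eq:almost}
\|h_n(\rho_{D'}(p))-\rho_B(g_np)\|\to0.
\end{equation}
Let $W$ be the linear span of $\rho_{D'}(K_0(D'))$, and fix a complement $W'$ of $W$ in $\Aff T(D')$. Because $D'$ is basic, there is a unique linear map on $W$ sending $\rho_{D'}(p)$ to $\rho_B(g_np)$ for all $p\in K_0(D')$. Define $g_n$ on $\Aff T(D')$ to be this map on $W$ and $h_n$ on $W'$. Then $g_n$ respects the pairing, so it is unital. By \eqref{eq:almost}, $\|g_n-h_n\|\to0$.

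Choose a rational $c>0$ with $f'(e_i)\geq c$ for all $i$. The distance from $h_n(e_i)-c$ to the positive cone tends to $0$. Hence $g_n$ is a strict morphism for large $n$.

We have $d(\bar g_n,y_n')\to0$, and therefore $\dbr_\gamma(\bar f',\bar g_n)\to0$. The equation $f'j=f$ expresses each $f(e_i)$ as a real linear combination of coordinates of $\bar f'$, so $d(\overline{g_nj},y_n)\to0$. Finally, each $j(e_i)$ is positive, and it is non-zero because $f'j(e_i)=f(e_i)\neq0$. So $g_nj$ is strict. Take $g'=g_n$ with $n$ large.
\end{proof}

\subsection{From invariants to algebras}\label{ss:forward}

\begin{proof}[Proof of Theorem~\ref{main:A}(i)]
The atomic sentence $d(1,0)$ in the sort of affine functions detects whether there are traces. So $A$ and $B$ either both have traces or both have none, and we use basic algebras of the same kind.

Let $R_\beta(\eps)$ consist of all pairs $(\Phi(a),\Psi(a))$ of the following form. The tuple $a$ lies in a basic algebra $D$, the maps $\Phi\colon D\to A$ and $\Psi\colon D\to B$ are standard lifts of strict morphisms $f$ and $g$, and
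\[
\dbr_\beta(\bar f,\bar g)<\delta(D,a,\eps).
\]
This definition is symmetric in $A$ and $B$. By Proposition~\ref{prop:system}, it suffices to show that it defines an $\alpha$-system.

For (S0), take $D=\cZ$ if there are traces and $D=\mathcal O_\infty$ if there are none, with generator $[1]$ for $K_0(D)$. There are unique morphisms $f$ and $g$, and they are strict. Their codes consist of constants of the language. The hypothesis therefore gives $\dbr_\alpha(\bar f,\bar g)=0$.

Condition (S1) holds because $\Phi$ and $\Psi$ are isometric $*$-homomorphisms.

For (S2), let $(\Phi(a),\Psi(a))\in R_\beta(\eps)$, let $\gamma<\beta$ and $0<\eta<1$, and let $x'$ be a tuple in $A$. Obtain $D',j,f',J,\Phi',a'$ from Lemma~\ref{lem:dense}, and let $a''$ be the concatenation of $J(a)$ and $a'$. By Lemma~\ref{lem:answer} there is a strict $g'$, with $g'j$ strict, such that
\[
\dbr_\gamma(\bar f',\bar g')<\delta(D',a'',\eta)\qquad\text{and}\qquad d(\overline{g'j},\bar g)<\delta(D,a,\eps).
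\]
Let $\Psi'$ be a standard lift of $g'$. Then $\Psi'J$ is a standard lift of $g'j$. By Lemma~\ref{lem:continuity}, after conjugating $\Psi'$ by a unitary we have $d(\Psi'J(a),\Psi(a))<\eps$. The pair $(\Phi'(a''),\Psi'(a''))$ lies in $R_\gamma(\eta)$ and satisfies the two estimates in (S2).
\end{proof}

\subsection{From algebras to invariants}\label{ss:backward}
Thiel and Winter proved that every unital separable $\cZ$-stable $C^*$-algebra is generated by one element \cite{TW}. So Theorem~\ref{main:A}(ii) is a case of the following result.

\begin{theorem}\label{thm:backward}
Let $A$ and $B$ be singly generated unital $C^*$-algebras. If $A\equiv_{1+\alpha}B$, then $\KT(A)\beq_\alpha\KT(B)$.
\end{theorem}

Fix contractions $z_A$ and $z_B$ generating $A$ and $B$, and a free ultrafilter $\cU$ on $\mathbb N$. Polynomials will be $*$-polynomials in one variable over $\mathbb Q(i)$. Call a $*$-homomorphism $\Theta\colon A\to B^\cU$ a \emph{$\gamma$-embedding} if $\Theta(z_A)$ is represented by contractions $z_n$ with $\lim_\cU\dqr_\gamma(z_A,z_n)=0$. Define $\gamma$-embeddings $B\to A^\cU$ symmetrically.

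Every sequence $(z_n)$ with this limit property defines a $\gamma$-embedding. Indeed, $\lim_\cU\|Q(z_n)\|=\|Q(z_A)\|$ for all polynomials $Q$, as these norms are values of atomic formulas.

\begin{lemma}\label{lem:single}
Let $w\in A$ and $w'\in B$ be contractions with $\dqr_\beta(w,w')<\delta<1$. For each $\gamma<\beta$ there is a $\gamma$-embedding $\Theta\colon A\to B^\cU$ with $\|\Theta(w)-w'\|<\delta$.
\end{lemma}
\begin{proof}
Put $r=\dqr_\beta(w,w')$ and choose $\eta>0$ with $r+2\eta<\delta$. Choose a polynomial $Q$ with $\|Q(z_A)-w\|<\eta$. Let $\chi$ be given by the quantifier rank version of Lemma~\ref{lem:chi}, for $z_A$ and $\gamma$. With $v$ a single variable ranging over the unit ball, put
\[
\psi_n(u)=\min\Big(1,\ \inf_v\big(\|u-Q(v)\|+n\chi(v)\big)\Big).
\]
This formula is normalized and has quantifier rank at most $\gamma+1$. Since $\psi_n^A(w)<\eta$, we have $\psi_n^B(w')<r+\eta$. So there are contractions $z_n\in B$ with $\|w'-Q(z_n)\|<r+\eta$ and $\dqr_\gamma(z_A,z_n)<1/n$. They define the required $\Theta$.
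\end{proof}

\begin{lemma}\label{lem:twosided}
Let $\Theta\colon A\to B^\cU$ be a $\beta$-embedding, let $a$ be a tuple in $A$, let $(b_n)$ represent $\Theta(a)$, and let $\eta>0$. For $\cU$-almost all $n$ the following holds. For every $\gamma<\beta$ there are $\gamma$-embeddings $\Theta_1\colon A\to B^\cU$ and $\Theta_2\colon B\to A^\cU$ with
\[
d(\Theta_1(a),b_n)<\eta\qquad\text{and}\qquad d(\Theta_2(b_n),a)<\eta.
\]
\end{lemma}
\begin{proof}
Choose a tuple $Q$ of polynomials with $d(Q(z_A),a)<\eta/3$. Choose $\delta\in(0,1)$ so that $d(Q(v),Q(v'))<\eta/3$ whenever $v,v'$ are contractions in a $C^*$-algebra with $\|v-v'\|<\delta$. Let contractions $z_n$ represent $\Theta(z_A)$. For almost all $n$ we have $\dqr_\beta(z_A,z_n)<\delta$ and $d(Q(z_n),b_n)<\eta/3$.

Apply Lemma~\ref{lem:single} in both directions. It gives $\gamma$-embeddings with $\|\Theta_1(z_A)-z_n\|<\delta$ and $\|\Theta_2(z_n)-z_A\|<\delta$. The triangle inequality finishes the proof.
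\end{proof}

A $*$-homomorphism $\Theta\colon A\to B^\cU$ induces a map $\Theta_*$ from $\KT(A)$ to the ultrapower of $\KT(B)$, as follows. Represent an element of $K_0(A)$ by two projections in a matrix algebra over $A$, an element of $K_1(A)$ by a unitary matrix, and an element of $\Aff T(A)$ by a self-adjoint element (see \cite[Section 2.1]{CGSTW}). Lift their images under $\Theta$ to sequences of the same kind over $B$, and take classes term by term.

The finitely many elements witnessing an equality in $K$-theory can be lifted approximately. Also, for any traces $\tau_n$ on $B$, the limit trace on $B^\cU$ composed with $\Theta$ is a trace on $A$. These two facts show that $\Theta_*$ is well defined. They also show that it is additive and preserves $[1]$ on $K$-theory, is linear, unital and positive on $\Aff T$, and respects the pairing. In particular, on $\Aff T$ it increases neither norms nor distances to the positive cone.

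\begin{proof}[Proof of Theorem~\ref{thm:backward}]
Let $(x,y)\in R_\beta(\eps)$ if, for every $\gamma<1+\beta$, there are $\gamma$-embeddings $\Theta\colon A\to B^\cU$ and $\Theta'\colon B\to A^\cU$ with
\[
d(\Theta_*x,y)<\eps\qquad\text{and}\qquad d(\Theta'_*y,x)<\eps.
\]
We check that this is an $\alpha$-system between $\KT(A)$ and $\KT(B)$.

The hypothesis gives $\dqr_{1+\alpha}(0_A,0_B)=0$. So (S0) follows from Lemma~\ref{lem:single}.

For (S1), take $\Theta$ and $\Theta'$ for $\gamma=0$. As $\eps<1$, the maps $\Theta_*$ and $\Theta_*'$ exchange the discrete coordinates of $x$ and $y$ exactly. Hence $x$ and $y$ satisfy the same equations between group terms. Moreover $\|\rho_A(t(x))\|=\|\rho_B(t(y))\|$ for every $K_0$-term $t$, since we have both inequalities. The truncations in the symbols $\rho_N$ therefore rescale by the same factors on the two sides.

Any other atomic formula $\varphi$ is the norm, or the distance to the positive cone, of a linear expression. By the previous paragraph, its values at $x$ and $y$ are computed from
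\[
\sum_iq_ix_i+q+\sum_lr_l\,\rho_A(t_l(x))\qquad\text{and}\qquad\sum_iq_iy_i+q+\sum_lr_l\,\rho_B(t_l(y)),
\]
with the same real coefficients. Here $x_i,y_i$ are the coordinates in $\Aff T$. The map $\Theta_*$ sends the first expression to within $\eps\sum|q_i|$ of the second, and $\Theta_*'$ does the reverse. So the two values differ by at most $\eps\sum|q_i|\leq\Delta_\varphi(\eps)$.

For (S2), let $(x,y)\in R_\beta(\eps)$, let $\gamma<\beta$ and $0<\eta<1$, and let $x'$ be a tuple in $\KT(A)$. Since $1+\gamma<1+\beta$, there is a $(1+\gamma)$-embedding $\Theta$ with $d(\Theta_*x,y)<\eps$. Represent $xx'$ by projections, unitaries and self-adjoint elements as above, and let $a$ list all their matrix entries. Lift $\Theta(a)$ to tuples $b_n$ whose entries form objects of the same kinds, and let $y_ny_n'$ be their classes. Rescaling the self-adjoint elements by factors that tend to $1$ along $\cU$, we may assume that $y_ny_n'$ has the same sorts as $xx'$. Then $d(y_n,y)<\eps$ for almost all $n$.

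Apply Lemma~\ref{lem:twosided} to $\Theta$, with a tolerance smaller than $\eta$ and small relative to the sizes of the matrices. Projections, or unitaries, at distance less than $1$ have the same class in $K$-theory. So for almost all $n$, the embeddings $\Theta_1,\Theta_2$ given by the lemma show that $(xx',y_ny_n')\in R_\gamma(\eta)$. The other half of (S2) is symmetric. Now apply Proposition~\ref{prop:system}.
\end{proof}

This proves Theorem~\ref{main:A}, whose last assertion uses \eqref{eq:ranks} and the fact that $1+\alpha=\alpha$ for infinite $\alpha$. Corollary~\ref{main:B} follows from \eqref{eq:ranks}, since $\omega\cdot\omega^\omega=\omega^\omega$.

\subsection{Lower bounds}\label{ss:lower}
Fix a prime $p$ and an ordinal $\gamma<\omega_1$, and put $\lambda=\omega\cdot\gamma$. In a reduced abelian $p$-group $G$, the height $h(x)$ of $x\neq0$ is the largest $\xi$ with $x\in p^\xi G$, and $h(0)=\infty$. The Ulm invariant $u_\xi$ is the dimension of $(p^\xi G)[p]/(p^{\xi+1}G)[p]$.

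By Zippin's existence theorem \cite[Section 76]{Fu}, for each $n\geq0$ there is a countable reduced $p$-group $G_n$ with $u_\xi=\aleph_0$ for $\xi<\lambda$, with $u_\lambda=n$, and with $u_\xi=0$ for $\xi>\lambda$. Thus $p^\lambda G_n\cong(\Z/p)^n$.

Call an isomorphism $f\colon S\to T$ between finite subgroups of $G_n$ and $G_m$ \emph{$\sigma$-faithful} if $\min(h(s),\sigma)=\min(h(fs),\sigma)$ for all $s\in S$. The next lemma is a form of the Kaplansky--Mackey step in the proof of Ulm's theorem, as used in \cite{BE}.

\begin{lemma}\label{lem:ulm}
Let $f\colon S\to T$ be such an isomorphism, and let $x\in G_n$ satisfy $px\in S$.
\begin{enumerate}
\item[(a)] If $\sigma<\lambda$ and $f$ is $(\sigma+1)$-faithful, then $f$ has a $\sigma$-faithful extension to $S+\langle x\rangle$.
\item[(b)] If $f$ is $(\lambda+1)$-faithful and $S+\langle x\rangle$ is generated by at most $m$ elements, then $f$ has a $(\lambda+1)$-faithful extension to $S+\langle x\rangle$.
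\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $x\notin S$ and that $x$ has maximal height in $x+S$. Then $h(x+s)=\min(h(x),h(s))$ for all $s\in S$. Put $\xi=\min(h(x),\sigma)$ in (a), and $\xi=h(x)$ in (b).

Suppose that $\xi<\lambda$. Then $h(f(px))\geq\xi+1$, so $f(px)=py_0$ with $y_0\in p^\xi G_m$. As $u_\xi$ is infinite and $T$ is finite, some $y\in y_0+(p^\xi G_m)[p]$ lies outside $T+p^{\xi+1}G_m$.

Suppose instead that $\xi=\lambda$, which happens only in (b). Then $px=0$. The bound on the number of generators shows that $S\cap p^\lambda G_n$ has dimension less than $m$, and hence so does $T\cap p^\lambda G_m$. Choose $y\in p^\lambda G_m\setminus T$.

In both cases $y\notin T$, $py=f(px)$, and $h(y+t)=\min(\xi,h(t))$ for all $t\in T$. So $x\mapsto y$ extends $f$ to an isomorphism onto $T+\langle y\rangle$. Every new element of the domain is a multiple of some $x+s$ by an integer prime to $p$. The two formulas for heights therefore give the required faithfulness.
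\end{proof}

\begin{proposition}\label{prop:groups}
We have $G_0\beq_\gamma G_1$ and $G_0\not\equiv_{\gamma+1}G_1$. For every finite $k$, we have $G_k\equiv_{\gamma+k}G_{k+1}$ and $G_k\not\beq_{\gamma+1}G_{k+1}$.
\end{proposition}
\begin{proof}
Let $\beta'<\beta\leq\gamma$. By finitely many applications of Lemma~\ref{lem:ulm}(a), an $\omega\cdot\beta$-faithful map has an $\omega\cdot\beta'$-faithful extension covering any given tuple on either side. By induction, $\omega\cdot\beta$-faithful maps preserve the values of formulas of block rank at most $\beta$. The zero map gives $G_0\beq_\gamma G_1$.

Next we use induction on $i\leq k$ and Lemma~\ref{lem:ulm}(b). They show that a $(\lambda+1)$-faithful map between subgroups of $G_k$ and $G_{k+1}$ with at most $k-i$ generators preserves formulas of quantifier rank at most $\gamma+i$. Here we use that a subgroup of a $k$-generated abelian group is $k$-generated. Taking $i=k$ gives $G_k\equiv_{\gamma+k}G_{k+1}$.

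For the negative statements, define classical formulas by letting $\pi_0(x)$ be $x=x$, putting
\[
\pi_{\beta+1}(x)=\bigwedge_{m<\omega}\exists y\,\big(p^my=x\wedge\pi_\beta(y)\big),
\]
and taking conjunctions at limits. Then $\pi_\gamma$ defines $p^\lambda G$ and has quantifier rank at most $\gamma$. The sentence $\exists x\,(x\neq0\wedge\pi_\gamma(x))$ separates $G_0$ from $G_1$. The sentence saying that more than $p^k$ elements satisfy $\pi_\gamma$ has block rank at most $\gamma+1$, and it separates $G_k$ from $G_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
For a given $\gamma$, let $A_n$ be the unital UCT Kirchberg algebra with $K_0(A_n)=0$ and $K_1(A_n)=G_n$. Every sort of $\KT(A_n)$ other than $K_1$ is a single point. So Proposition~\ref{prop:groups} applies to these invariants.

By Theorem~\ref{main:A}(i), $A_0\equiv_\gamma A_1$, although $\KT(A_0)\not\equiv_{\gamma+1}\KT(A_1)$. Hence $\theta'(\alpha)>\gamma$ whenever $\gamma<\alpha$.

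By Theorem~\ref{main:A}(ii), $A_k\not\equiv_{1+\gamma+1}A_{k+1}$, although $\KT(A_k)\equiv_{\gamma+k}\KT(A_{k+1})$. Hence $\theta(\alpha)\geq\gamma+\omega$ whenever $1+\gamma+1\leq\alpha$. If $\alpha$ is a limit, this applies to all $\gamma<\alpha$. If $\alpha\geq2$ is a successor, write $\alpha=1+\gamma+1$ and note that $\gamma+\omega=\alpha+\omega$.
\end{proof}

\subsection{Questions}
For infinite $\alpha$, Theorem~\ref{main:A} reduces the determination of the least possible $\theta(\alpha)$ to a comparison of two ranks on the invariants alone.

\begin{question}
Let $\alpha$ be infinite and $\beta<\omega\cdot\alpha$. Are there countable abelian groups, or more generally invariants of classifiable algebras, that are $\equiv_\beta$-equivalent but not $\beq_\alpha$-equivalent?
\end{question}

At finite levels, the two parts of Theorem~\ref{main:A} differ by one step.

\begin{question}
For $1\leq n<\omega$, which relation between invariants corresponds exactly to $\equiv_n$ between classifiable algebras?
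\end{question}

\begin{thebibliography}{99}

\bibitem{BE} J. Barwise and P. Eklof, \emph{Infinitary properties of abelian torsion groups}, Ann. Math. Logic \textbf{2} (1970), 25--68.

\bibitem{BDNT} I. Ben Yaacov, M. Doucha, A. Nies and T. Tsankov, \emph{Metric Scott analysis}, Adv. Math. \textbf{318} (2017), 46--87.

\bibitem{Bo} C.-F. B\"odigheimer, \emph{Splitting the K\"unneth sequence in $K$-theory}, I, Math. Ann. \textbf{242} (1979), 159--171; II, Math. Ann. \textbf{251} (1980), 249--252.

\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $^*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.

\bibitem{DVVV} B. De Bondt, A. Vaccaro, B. Veli\v{c}kovi\'c and A. Vignati, \emph{Games on AF-algebras}, Int. Math. Res. Not. (2023), no.~23, 19996--20038.

\bibitem{Ell} G. A. Elliott, \emph{An invariant for simple $C^*$-algebras}, in: Canadian Mathematical Society 1945--1995, Vol.~3, 1996, 61--90.

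\bibitem{ER} G. A. Elliott and M. R{\o}rdam, \emph{Classification of certain infinite simple $C^*$-algebras, II}, Comment. Math. Helv. \textbf{70} (1995), 615--638.

\bibitem{Fu} L. Fuchs, \emph{Infinite Abelian Groups}, Vol.~II, Academic Press, 1973.

\bibitem{GLN} G. Gong, H. Lin and Z. Niu, \emph{A classification of finite simple amenable $\cZ$-stable $C^*$-algebras, I}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{42} (2020), no.~3.

\bibitem{LL} A. J. Lazar and J. Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and their representing matrices}, Acta Math. \textbf{126} (1971), 165--193.

\bibitem{PST} J. Pi, M. Szachniewicz and M. Tartarotti, \emph{A game-theoretic unital classification theorem for $C^*$-algebras}, arXiv:2601.01735.

\bibitem{Ro} M. R{\o}rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002, 1--145.

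\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{TW} H. Thiel and W. Winter, \emph{The generator problem for $\cZ$-stable $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2327--2343.

\bibitem{ToW} A. S. Toms and W. Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\end{thebibliography}

\end{document}
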